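\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{times}

\title{A short proof of the basis theorem\\ for continuous 2-colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\ufootnote#1{\let\savedthfn\thefootnote\let\thefootnote\relax
\footnote{#1}\let\thefootnote\savedthfn\addtocounter{footnote}{-1}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\op}{{\bf\Sigma}^{0}_{1}}
\newcommand{\cl}{{\bf\Pi}^{0}_{1}}
\newcommand{\pf}[1]{\noindent\emph{#1}\ }
\newcommand{\fin}{\hfill$\square$\medskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\maketitle

\ufootnote{{\it 2020 Mathematics Subject Classification.}~Primary: 03E15,
Secondary: 54H05, 37B05, 05C15}

\ufootnote{{\it Keywords and phrases.}~antichain, basis, continuous coloring,
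continuous homomorphism, odd closed walk, odometer}

\noindent\emph{Abstract.} Lecomte proved that the graphs on zero-dimensional
metrizable compact spaces with no continuous 2-coloring have a concrete basis of
countable graphs under injective continuous homomorphisms, and that the least
size of a basis is the continuum. We give short self-contained proofs of both
facts. The basis is obtained by lifting odd closed walks from finite quotients.
The lower bound comes from a construction turning a closed graph into a matching,
together with a winding number computation. The same tools give his results on
descending chains, on antichain bases, and on the chromatic numbers of partial
injections.

\section{Introduction}

The $\mathcal{G}_0$-dichotomy of Kechris, Solecki and Todor\v cevi\'c [K-S-T]
says that a single graph is responsible for every failure of countable Borel
colorability among analytic graphs. Carroy, Miller, Schrittesser and
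Vidny\'anszky [C-M-Sc-V] found a graph playing this role for Borel 2-colorings.
Lecomte [L] studied continuous 2-colorings, where the answer is different. The
purpose of this note is to simplify the proof of his main theorem.

A \emph{graph} on $X$ is a symmetric irreflexive relation on $X$. The
\emph{continuous chromatic number} $\chi_c(X,G)$, or CCN, is the least
$\kappa\leq\aleph_0$ such that $G$ has a continuous coloring with values in the
discrete space $\kappa$. It is $2^{\aleph_0}$ if there is no such $\kappa$. We
write $(X,G)\preceq_c(Y,H)$ if some continuous map $X\to Y$ is a
\emph{homomorphism}, that is, sends edges to edges. We write $\preceq^i_c$ if this
map can be taken injective. As in [L], 0DMC stands for zero-dimensional metrizable
compact, and $\fK$ is the class of graphs on 0DMC spaces with CCN at least three.
A \emph{basis} for $\fK$ is a subclass having a member below each member of $\fK$,
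and an \emph{antichain} is a family of pairwise incomparable graphs. A member of
$\fK$ is \emph{minimal} if it is below every member of $\fK$ that is below it.

The main theorem has two halves, the existence of a basis and the optimality of
its size. They are Theorems 1.4 and 1.5 of [L].

\begin{thm}[Lecomte]\label{basis}
There is a concrete family $\big((\K_\alpha,\G_\alpha)\big)_{\alpha\in 2^\omega}$
of countable graphs $\G_\alpha$ on compact sets $\K_\alpha\subseteq 2^\omega$ such
that every graph $G$ on a 0DMC space $X$ satisfies exactly one of the
following:\smallskip

\noindent (1) $\chi_c(X,G)\leq 2$,\smallskip

\noindent (2) $(\K_\alpha,\G_\alpha)\preceq^i_c(X,G)$ for some
$\alpha\in 2^\omega$.
\end{thm}

Our family, defined in Section 2, is a subfamily of Lecomte's. For the second
half, $D_2(\cl)$ denotes the class of differences of two closed sets. The class
$\op\oplus\cl$ consists of the sets that are open on some clopen set and closed on
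its complement, so it contains all open sets and all closed sets. The
$\op\oplus\cl$ chromatic number refers to colorings whose color classes belong to
it.

\begin{thm}[Lecomte]\label{sharp}
There is a $\preceq_c$-antichain of size continuum, each member $(K,G)$ of which
has the following properties:\smallskip

\noindent (a) $K$ is a 0DMC space,\smallskip

\noindent (b) $G$ is countable and $D_2(\cl)$, has degrees at most one, CCN three,
and $\op\oplus\cl$ chromatic number two,\smallskip

\noindent (c) $(K,G)$ is $\preceq^i_c$-minimal in $\fK$.\smallskip

Consequently, every $\preceq^i_c$-basis for $\fK$ has size at least continuum.
\end{thm}

With little extra work we recover Theorems 1.6, 1.9 and 1.10 of [L].

\begin{thm}[Lecomte]\label{chain}
There are a 0DMC space $K$ and graphs $(G_p)_{p\in\omega}$ on $K$, satisfying (b)
above, which form a strictly descending chain for both $\preceq_c$ and
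$\preceq^i_c$.
\end{thm}

\begin{thm}[Lecomte]\label{noanti}
There is a countable graph $(3^\omega,\G)\in\fK$ such that each member of $\fK$
that is $\preceq^i_c$-below it is $\preceq^i_c$-above a $\preceq^i_c$-antichain of
continuum many graphs on $3^\omega$ with CCN three. Consequently, $\fK$ has no
$\preceq^i_c$-antichain basis.
\end{thm}

For a partial map $f$ on $X$, let $G_f$ be the graph joining $x$ and $f(x)$
whenever $f(x)$ is defined and differs from $x$.

\begin{thm}[Lecomte]\label{values}
Let $f$ be a continuous partial injection of a 0DMC space $X$ into
itself.\smallskip

\noindent (a) If $f$ has open domain, then
$\chi_c(X,G_f)\in\omega\cup\{2^{\aleph_0}\}$. Each of these values is attained by a
fixed point free partial homeomorphism of a countable space.\smallskip

\noindent (b) If $f$ has closed domain, then
$\chi_c(X,G_f)\in\{0,1,2,3,2^{\aleph_0}\}$. Each of these values is attained by a
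homeomorphism of a countable space.\smallskip

The value $\aleph_0$ is attained by a fixed point free partial homeomorphism, with
open domain, of a countable Polish space.
\end{thm}

The closest earlier proofs are those of [L], to which we owe several ideas. Lemma
\ref{quot} below is one of the equivalences in [L, Theorem 3.1.2]. There, both this
equivalence and the basis are reached through an auxiliary condition on odd powers
of neighborhoods of the graph. This takes a clopen separation of odd powers from
even powers, a spanning tree argument, and a case analysis on the lengths of the
walks. We stay in the finite quotients throughout. K\"onig's lemma provides the
base point, and a pigeonhole bound fixes all the lengths in advance.

The larger saving is in Theorem \ref{sharp}. The idea of using matchings that
accumulate on an odometer is Lecomte's. His matchings contain long odd chains of
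edges passing near an extra point. He has to classify their subgraphs with CCN
three, and to track the images of their limit points under a homomorphism
[L, Section 6]. Our matchings retract homomorphically onto the odometer graph, so
both questions reduce to that closed graph. There, a winding number replaces the
digit by digit analysis of [L, Lemma 6.5]. Winding numbers are a classical tool for
homomorphisms between cycles, and appear in continuous combinatorics in
[G-J-Kr-Se]. Further borrowings are noted where they occur. In later work, de
Rancourt, Lecomte and Zelen\'y [dR-L-Z] showed that the \emph{closed} graphs in
$\fK$ have a basis of minimal elements; we do not use this.

Section 2 proves Theorem \ref{basis}. Section 3 proves Theorem \ref{sharp}, and then
Theorems \ref{chain} and \ref{noanti}. Section 4 proves Theorem \ref{values}. No
result of [L] is assumed.

\section{Graphs on a 0DMC space: the basis}

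\emph{Notation.}\ Put $\delta(k):=\lfloor\log_2(k+1)\rfloor$ for $k\in\omega$. Let
$\mathcal{I}$ be the set of arrays
$\gamma=\big((x_{k,i},y_{k,i})\big)_{k\in\omega,\,i\leq 2k}$ of pairs of distinct
points of $2^\omega$ such that, for each $k$ and for $n:=\delta(k)$,
$$x_{k,0}|n=0^n=y_{k,2k}|n,\qquad y_{k,i}|n=x_{k,i+1}|n\quad(i<2k).\eqno(*)$$
So row $k$ lists $2k+1$ edges that close up when only $\delta(k)$ digits are read.
Let $\G_\gamma$ be the graph with edges $\{x_{k,i},y_{k,i}\}$, and let $\K_\gamma$
be the closure in $2^\omega$ of the set of their endpoints. These graphs are among
those of [L, Section 3.1], where $\delta$ is allowed to vary.

The family is indexed by $2^\omega$ as follows. Using a fixed bijection of the
coordinates, read $\alpha\in 2^\omega$ as an arbitrary array of pairs. In each row
$k$, overwrite the first $\delta(k)$ digits of $y_{k,2k}$ and of the $x_{k,i}$ so
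that $(*)$ holds. Then, whenever $x_{k,i}=y_{k,i}$, flip the next digit of
$y_{k,i}$. This maps $2^\omega$ onto $\mathcal{I}$, since members of $\mathcal{I}$
are left unchanged.\medskip

A \emph{walk} of length $l$ in a relation $R$ is a sequence $(s_i)_{i\leq l}$ with
$(s_i,s_{i+1})\in R$ for $i<l$. It is \emph{closed} if $s_0=s_l$, and \emph{odd} if
$l$ is odd. For a graph $G$ on a subset of $2^\omega$, we put
$$G_n:=\{(x|n,y|n)\mid(x,y)\in G\}.$$
This is a symmetric relation on the finite set $2^n$. It may have loops, which are
closed walks of length one.

\begin{lem}\label{quot}
Let $G$ be a graph on a closed set $X\subseteq 2^\omega$. Then $\chi_c(X,G)\geq 3$
if and only if each $G_n$ has an odd closed walk.
\end{lem}

\pf{Proof.} By compactness, the continuous maps $X\to 2$ are the maps
$x\mapsto c(x|n)$, where $n\in\omega$ and $c:2^n\to 2$. Such a map colors $G$
exactly when $c$ colors $G_n$. Finally, a symmetric relation is 2-colorable exactly
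when it has no odd closed walk.\fin

\pf{Proof of Theorem \ref{basis}.} Let $\gamma\in\mathcal{I}$. By $(*)$, row $k$
gives an odd closed walk in $(\G_\gamma)_{\delta(k)}$. As $\delta$ is onto $\omega$,
Lemma \ref{quot} gives $\chi_c(\K_\gamma,\G_\gamma)\geq 3$. Colorings pull back
along homomorphisms, so (1) and (2) exclude each other.

Suppose that (1) fails. Every 0DMC space embeds in $2^\omega$ [K, 7.8], so we may
take $X$ to be a closed subset of $2^\omega$. Let $T$ be the set of
$s\in 2^{<\omega}$ lying on an odd closed walk of $G_{|s|}$. Truncating the vertices
of a walk gives a walk, so $T$ is a tree. It is infinite by Lemma \ref{quot}, and so
has an infinite branch $z$. Translating $X$ and $G$ by $z$, coordinatewise modulo 2,
we may assume that $z=0^\infty$.

Fix $k$, put $n:=\delta(k)$, and let $(s_i)_{i\leq l}$ be a shortest odd walk from
$0^n$ to $0^n$ in $G_n$. The pairs $(s_i,\,i\bmod 2)$, for $i\leq l$, are distinct,
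since otherwise we could cut out a closed subwalk of even length. Thus
$l\leq 2^{n+1}-1\leq 2k+1$. Appending $s_1,s_0$ as often as needed, we get such a
walk of length exactly $2k+1$. For each $i\leq 2k$, choose $(x_{k,i},y_{k,i})\in G$
extending $(s_i,s_{i+1})$.

These choices define $\gamma\in\mathcal{I}$ with $\G_\gamma\subseteq G$. As $X$ is
closed, $\K_\gamma\subseteq X$, and the inclusion map witnesses (2).\fin

\section{Matchings and odometers}

We repeatedly use the following observation: a continuous homomorphism from a graph
$G$ into a closed graph is also a homomorphism from $\overline{G}$. In particular,
a continuous coloring of $G$ also colors $\overline{G}$.

\subsection{From a closed graph to a matching}

\emph{Notation.}\ Let $E\neq\emptyset$ be a countable graph on a 0DMC space $Y$,
with $\overline{E}$ irreflexive. Choose $(y_m)_{m\in\omega}$ so that the pairs
$(y_{2n},y_{2n+1})$ run through $E$, each member of $E$ occurring infinitely often.
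Identify $Y$ with $Y\times\{0\}$, and put
$$v_m:=(y_m,2^{-m}),\qquad Y^+:=Y\cup\{v_m\mid m\in\omega\}\subseteq Y\times[0,1].$$
Then $Y^+$ is a 0DMC space in which each $v_m$ is isolated. Let $\pi:Y^+\to Y$ be
the projection. For a graph $F\subseteq E$, let $F^+$ be the graph on $Y^+$ whose
edges are the $\{v_{2n},v_{2n+1}\}$ with $(y_{2n},y_{2n+1})\in F$. Note that $\pi$
is a homomorphism from $F^+$ into $F$.

\begin{lem}\label{plus}
Let $F\subseteq E$ be a nonempty graph.\smallskip

\noindent (a) $\overline{F^+}$ is the disjoint union of $F^+$ and
$\overline{F}$.\smallskip

\noindent (b) $F^+$ is countable and $D_2(\cl)$, has degrees at most one, and has
$\op\oplus\cl$ chromatic number two.\smallskip

\noindent (c) If $(Z,L)$ is a closed graph, then $(Y^+,F^+)\preceq_c(Z,L)$ if and
only if $(Y,\overline{F})\preceq_c(Z,L)$. In particular,
$\chi_c(Y^+,F^+)=\chi_c(Y,\overline{F})$.
\end{lem}

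\pf{Proof.} (a) A limit of distinct members of $F^+$ is also the limit of their
projections, so lies in $\overline{F}$. Conversely, each member of $F$ is the limit
of the infinitely many members of $F^+$ above it.

(b) By (a), $F^+=\overline{F^+}\setminus\overline{F}$. The edges of $F^+$ are
pairwise disjoint, and each joins the open set $\{v_{2n}\mid n\in\omega\}$ to its
closed complement.

(c) In one direction restrict to $Y$ and use (a). In the other, compose with $\pi$.
For the last assertion, take for $L$ the complete graphs on countable discrete
spaces.\fin

\subsection{Odometer graphs}

\emph{Notation.}\ For a nonempty set $A$ of odd primes, let
$\Z_A:=\prod_{p\in A}\Z_p$, where $\Z_p$ is the group of $p$-adic integers. This is a
0DMC group. It contains $\Z$ diagonally, and $\omega$ is dense in it. An
\emph{$A$-number} is a positive integer whose prime factors all lie in $A$; it is
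necessarily odd. The congruence classes modulo $A$-numbers form a clopen basis of
$\Z_A$. By compactness, a continuous map from $\Z_A$ into a finite set therefore
depends only on $x\bmod N$, for some $A$-number $N$. We consider the closed graph
$$H_A:=\{(x,x\pm1)\mid x\in\Z_A\}$$
and its countable dense subgraph $E_A:=H_A\cap\omega^2$.\medskip

The next lemma is the case of [L, Lemma 7.9 and Proposition 9.1] that we need.

\begin{lem}\label{critical}
A graph $F\subseteq H_A$ on $\Z_A$ has CCN three if it is dense in $H_A$, and at
most two otherwise.
\end{lem}

\pf{Proof.} Reduction modulo any $p\in A$ maps $H_A$ into a cycle, so three colors
suffice. If $F$ is dense, a continuous 2-coloring $c$ of $F$ also colors $H_A$. It
depends only on $x\bmod N$ for some odd $N$, so $c(N)=c(0)$. This is impossible,
since $c$ alternates along $0,1,\dots,N$.

If $F$ is not dense, there are $a\in\Z_A$ and an $A$-number $N$ such that
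$(x,x+1)\notin F$ whenever $x\equiv a\pmod N$. Let $r(x)\in\{0,\dots,N-1\}$ be the
residue of $a-x$. If $(x,x+1)\in F$, then $r(x+1)=r(x)-1$. So the parity of $r$ is a
continuous 2-coloring of $F$.\fin

\begin{lem}\label{winding}
$(\Z_A,H_A)\preceq_c(\Z_B,H_B)$ if and only if $B\subseteq A$.
\end{lem}

\pf{Proof.} If $B\subseteq A$, use the projection. Conversely, let $f$ be a
continuous homomorphism of graphs. The map
$\varepsilon(x):=f(x+1)-f(x)\in\{-1,1\}$ is continuous, so depends only on
$x\bmod N$ for some $A$-number $N$. The integer $w:=\sum_{i<N}\varepsilon(i)$ is odd,
hence nonzero, and
$$f(MN)-f(0)=Mw\qquad(M\in\omega).$$
Suppose that $q\in B\setminus A$, and choose $k$ with $q^k>|w|$. The map
$x\mapsto f(x)\bmod q^k$ depends only on $x\bmod M$ for some $A$-number $M$. Thus
$q^k$ divides $Mw$. As $q$ does not divide $M$, $q^k$ divides $w$, which is
absurd.\fin

\subsection{The size of a basis}

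We apply the construction of Section 3.1 to $(Y,E):=(\Z_A,E_A)$.

\begin{lem}\label{minimal}
$(\Z_A^+,E_A^+)$ has CCN three and is $\preceq^i_c$-minimal in $\fK$.
\end{lem}

\pf{Proof.} The CCN is given by Lemmas \ref{plus}(c) and \ref{critical}. Let
$(X,G)\in\fK$ be $\preceq^i_c$-below $(\Z_A^+,E_A^+)$. A continuous injection of a
compact space is an embedding, so we may assume that $X$ is closed in $\Z_A^+$ and
$G\subseteq E_A^+$. Then $\overline{G}\subseteq E_A^+\cup H_A$.

We first show that $H_A\subseteq\overline{G}$. Otherwise, Lemma \ref{critical} gives
a continuous 2-coloring $c$ of the closed graph $(\Z_A,\overline{G}\cap H_A)$. The
pairs in $\overline{G}$ on which $c\circ\pi$ is constant form a compact subset of the
discrete set $E_A^+$, so there are finitely many of them. Change the color of one
endpoint of each of these edges. The edges of $G$ are disjoint and their endpoints
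are isolated, so we get a continuous 2-coloring of $G$, a contradiction.

It follows that $\Z_A\subseteq X$, and that each neighborhood of a member of $H_A$
contains infinitely many members of $G$. As in [L, Theorem 6.4], we now move the
edges one at a time. Fix a compatible metric $d$ on $\Z_A^+$. Inductively choose
$(u_{2n},u_{2n+1})\in G$, different from the previously chosen pairs and their
reverses, with $d(u_m,y_m)<2^{-n}$ for $m\in\{2n,2n+1\}$. The $u_m$ are pairwise
distinct and lie outside $\Z_A$. Let $\psi$ be the identity on $\Z_A$, and put
$\psi(v_m):=u_m$. Then $\psi$ is an injective homomorphism from $(\Z_A^+,E_A^+)$ into
$(X,G)$. It is continuous because the $v_m$ are isolated and
$d(u_m,v_m)\to 0$.\fin

\pf{Proof of Theorem \ref{sharp}.} By Lemmas \ref{plus}(b) and \ref{minimal}, each
$(\Z_A^+,E_A^+)$ satisfies (a)--(c). Suppose that
$(\Z_A^+,E_A^+)\preceq_c(\Z_B^+,E_B^+)$. Composing with $\pi$ and applying Lemma
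\ref{plus}(c), we get $(\Z_A,H_A)\preceq_c(\Z_B,H_B)$. So $B\subseteq A$, by Lemma
\ref{winding}. Now list the odd primes as $(p_n)_{n\in\omega}$. The sets
$$A_\alpha:=\{p_{2n+\alpha(n)}\mid n\in\omega\},\qquad\alpha\in 2^\omega,$$
are pairwise incomparable under inclusion, and so give the antichain. By minimality,
a basis contains a graph equivalent to each member of this antichain, and these
graphs are distinct.\fin

\subsection{Descending chains and antichain bases}

Here $A=\{3\}$. We write $H$ for $H_A$, and identify $\Z_3$ with $3^\omega$. As in
[L], the chain is detected by the lengths of odd cycles, and Theorem \ref{noanti}
uses a sparse dense subset of an orbit.\medskip

\pf{Proof of Theorem \ref{chain}.} Let $Y:=\Z_3\times(\omega+1)$. For $1\leq l<\omega$,
let $C_l$ be the cycle $(0,l),(1,l),\dots,(3^l-1,l),(0,l)$, and put
$F_p:=\bigcup_{l>p}C_l$. Along an edge of $C_l$, the first coordinate changes by
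$\pm1$ modulo $3^l$. Hence $\overline{F_p}\setminus F_p$ lies in the copy of $H$ on
$\Z_3\times\{\omega\}$, which has no odd closed walk. So the shortest odd closed walk
in $\overline{F_p}$ has length $3^{p+1}$. This gives
$(Y,\overline{F_p})\not\preceq_c(Y,\overline{F_{p+1}})$. It also gives
$\chi_c(Y,\overline{F_p})=3$, since $(x,l)\mapsto x\bmod 3$ is a coloring.

Apply Section 3.1 with $E:=F_0$, and put $K:=Y^+$ and $G_p:=F_p^+$. By Lemma
\ref{plus}, the $G_p$ satisfy Theorem \ref{sharp}(b). We have
$G_{p+1}\subseteq G_p$. If $(K,G_p)\preceq_c(K,G_{p+1})$, then composing with $\pi$
and applying Lemma \ref{plus}(c) gives
$(Y,\overline{F_p})\preceq_c(Y,\overline{F_{p+1}})$, a contradiction.\fin

\pf{Proof of Theorem \ref{noanti}.} The set $D:=\{3^n+n\mid n\in\omega\}$ is dense
in $\Z_3$, and the gaps between its consecutive elements tend to infinity. For
$S\subseteq D$, let $G_S$ be the graph on $\Z_3$ with edges $\{s,s+1\}$, $s\in S$. By
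Lemma \ref{critical}, $G_S$ has CCN three if $S$ is dense, and at most two
otherwise. We put $\G:=G_D$.\medskip

\noindent\emph{Claim. If $S,T\subseteq D$ and $S$ is dense, then
$(\Z_3,G_S)\preceq^i_c(\Z_3,G_T)$ if and only if $S\subseteq T$.}\medskip

Indeed, a witness $f$ is an injective homomorphism from $\overline{G_S}=H$ into $H$.
As $f(x+2)\neq f(x)$, consecutive increments of $f$ are equal. So, with $b:=f(0)$,
either $f(x)=b-x$ on $\omega$ or $f(x)=b+x$ on $\omega$. In the first case
$b-1-s\in T\subseteq\omega$ for all $s\in S$, which is impossible as $S$ is
infinite. In the second case $b+S\subseteq T$. Then $b$ is an integer, and $b=0$
because the gaps of $D$ tend to infinity. So $S\subseteq T$. The converse is
clear.\hfill$\diamond$\medskip

Let $(X,G)\in\fK$ be $\preceq^i_c$-below $(\Z_3,\G)$. As before, we may assume that
$X$ is closed in $\Z_3$ and $G=G_S$ for some $S\subseteq D$. Then $S$ is dense, so
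$X=\Z_3$. Choose distinct $t_n\in S$ converging in $\Z_3$. The set
$\{t_n\mid n\in\omega\}$ is nowhere dense, so the sets
$S_\alpha:=S\setminus\{t_{2n+\alpha(n)}\mid n\in\omega\}$ are dense. By the claim, the
$G_{S_\alpha}$ form the required antichain.

Finally, every member of an antichain basis is minimal. We have just seen that no
member of $\fK$ below $(\Z_3,\G)$ is minimal, so there is no antichain basis.\fin

\section{Possible chromatic numbers}

In [L], the bound in Theorem \ref{values}(b) is deduced from the case of total maps,
due to Krawczyk and Stepr\=ans [Kr-St], through an extension theorem for fixed point
free homeomorphisms. We use instead the usual greedy algorithm, whose Borel version
is in [K-S-T].

\begin{lem}\label{greedy}
A closed graph with degrees at most two on a 0DMC space has a continuous
3-coloring.
\end{lem}

\pf{Proof.} The graph is closed and misses the diagonal, so the space has a finite
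partition into clopen sets $U_j$ containing no edge. Suppose that
$\bigcup_{i<j}U_i$ has been colored continuously. For $e<3$, the set $P_e$ of points
of $U_j$ with a neighbor of color $e$ is a projection of a compact set, hence
closed. By the degree bound, the open sets $U_j\setminus P_e$ cover $U_j$. Refine
this cover to a clopen partition $(V_e)_{e<3}$ with $V_e\cap P_e=\emptyset$, and give
$V_e$ the color $e$.\fin

\pf{Proof of Theorem \ref{values}.} A continuous coloring of a compact space has
finite range, which gives the restriction in (a). Suppose that $f$ has closed domain
and that $G_f$ has a continuous coloring. Then $\overline{G_f}$ misses the diagonal.
As the graph of $f$ is compact, $G_f$ is closed, and Lemma \ref{greedy} gives the
restriction in (b).

The values in (b) are attained by the empty map, the cyclic permutations of one, two
and three points, and the involution $g$ of $\omega+1$ exchanging $2n$ and $2n+1$. In
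(a), the values $0$ and $1$ are attained by the empty map on zero points and on one
point, and $2^{\aleph_0}$ by the restriction of $g$ to $\omega$. For $2\leq k<\omega$,
apply Section 3.1 to the complete graph $E$ on a $k$-point space $Y$. The space $Y^+$
is countable, $E^+$ has CCN $k$, and $E^+$ is induced by the involution
$v_{2n}\leftrightarrow v_{2n+1}$ of the open discrete set $Y^+\setminus Y$. The
topological sum of these examples over all $k$ has CCN $\aleph_0$.\fin

\section{References}

\noindent [C-M-Sc-V]\ \ R. Carroy, B. D. Miller, D. Schrittesser and
Z. Vidny\'anszky, Minimal definable graphs of definable chromatic number at least
three, \emph{Forum Math. Sigma} 9 (2021), e7\smallskip

\noindent [dR-L-Z]\ \ N. de Rancourt, D. Lecomte and M. Zelen\'y, Continuous
colorings on compact spaces, \emph{arXiv:2509.18680}\smallskip

\noindent [G-J-Kr-Se]\ \ S. Gao, S. Jackson, E. Krohne and B. Seward, Continuous
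combinatorics of abelian group actions, \emph{arXiv:1803.03872}\smallskip

\noindent [K]\ \ A. S. Kechris, \emph{Classical Descriptive Set Theory},
Springer-Verlag, 1995\smallskip

\noindent [K-S-T]\ \ A. S. Kechris, S. Solecki and S. Todor\v cevi\'c, Borel
chromatic numbers, \emph{Adv. Math.} 141 (1999), 1--44\smallskip

\noindent [Kr-St]\ \ A. Krawczyk and J. Stepr\=ans, Continuous colorings of closed
graphs, \emph{Topology Appl.} 51 (1993), 13--26\smallskip

\noindent [L]\ \ D. Lecomte, Continuous 2-colorings and topological dynamics,
\emph{Dissertationes Math.} 586 (2023). Statement numbers refer to the July 2023
version, \emph{arXiv:2307.00851}

\end{document}
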